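\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cok}{Cok}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

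\title{Jordan blocks in the Sylow subgroups of the finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kirillov asked for the asymptotic Jordan type of a uniformly random element of a Sylow $p$-subgroup of $\mathrm{GL}_n(\F_q)$, where $q$ is a power of $p$. Borodin described the large blocks and Van Peski the small ones. We answer both parts of the question for the symplectic, orthogonal and unitary groups, in every characteristic. The large blocks have Gaussian fluctuations. The number of blocks of size at least $i$ is $\log_q n+O(1)$, and we identify the joint limit laws of the bounded terms.

We also show that the small block laws are universal. They persist for nilpotent matrices with iid nonuniform entries, for all $q$ in the linear case and for odd $q$ in the other cases. The proof uses the rescaled moment method of Nguyen and Van Peski. The symplectic limit has moments too large for that method, so we apply it to a maximal isotropic submodule and then analyze a random extension.
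\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preface}
The Jordan type of a random nilpotent matrix is a random Young diagram, whose rows are the sizes of the Jordan blocks. Kirillov \cite{Kir} asked how this diagram looks for a uniform strictly upper triangular $n\times n$ matrix over $\F_q$, as $n\to\infty$. Adding the identity turns these matrices into a Sylow $p$-subgroup of $\mathrm{GL}_n(\F_q)$; see \cite[Section 4]{Ful02} for a survey. The known answer has two parts.
\begin{itemize}
\item The first rows have length of order $n$ and jointly Gaussian fluctuations, by Borodin \cite{Bor95,Bor99}. Bufetov and Petrov \cite{BP} extended the law of large numbers to other central measures.
\item The first columns have length $\log_q n+O(1)$. Van Peski \cite{VP24} proved that their fluctuations converge to a discrete law first found for $p$-adic matrix products \cite{VP23}.
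\end{itemize}
Both results rest on exact formulas which belong to the general linear group and to the uniform measure. This leaves two problems.

The first is Kirillov's question for the other classical groups. Fulman \cite{Ful00} studied uniform elements of the whole symplectic and orthogonal groups, which is a different measure. Cuenca and Olshanski \cite{CO} expressed the branching rule for the unitary Lie algebras through Hall--Littlewood functions. We know of no earlier limit theorem for the rows or the columns in a Sylow subgroup outside the linear case.

The second is universality of the column laws. Nguyen and Van Peski \cite{NVP} proved universality for matrix products by showing that diverging moments of a random group, once rescaled, determine the fluctuations of its ranks. M\'esz\'aros showed that the same limits govern cokernels of block triangular \cite{Mes24} and triangular \cite{Mes25} integer matrices, and recently studied persistence diagrams of triangular matrices \cite{Mes26}. For iid entries, \cite{Mes25} gives the corank, which is the first column of the Jordan diagram. The later columns involve the ranks of the powers of the matrix, and are not covered by it.

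We solve the first problem in every characteristic (Theorems \ref{thm:columns} and \ref{thm:rows}). We solve the second for triangular matrices over any finite field (Theorem \ref{thm:linear}), and for the other classical types in odd characteristic (Theorem \ref{thm:iid}).

\subsection{Universal small blocks for triangular matrices}
Throughout, $F=\F_q$ has characteristic $p$ and $R=F[[t]]$. For a finitely generated $R$-module $N$ put
\[
\col_i(N)=\dim_F t^{i-1}N/t^iN .
\]
A nilpotent operator $X$ makes its vector space an $R$-module, with $t$ acting as $X$. We write $\la_1(X)\ge\la_2(X)\ge\cdots$ for its block sizes. The number of blocks of size at least $i$ is
\[
\la_i'(X)=\rank X^{i-1}-\rank X^i ,
\]
which is $\col_i$ of this module. For unipotent $u$ we write $\la(u)=\la(u-1)$.

Let $\Sig_d$ be the set of weakly decreasing $d$-tuples of integers. If $\kappa\in\Sig_d$ and $\kappa_d\ge0$, let $G_\kappa$ be the module killed by $t^d$ with $\col_i(G_\kappa)=\kappa_i$. Its dimension is $|\kappa|=\sum\kappa_i$. Let $\Sigma(G)$ be the number of composition series of a finite module $G$.

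\begin{definition}\label{def:L}
For $\chi>0$, let $\cL_{d,\chi}$ be the $\Sig_d$-valued random variable such that
\begin{equation}\label{eq:Lmom}
\E\big[q^{\kappa\cdot\cL_{d,\chi}}\big]=\frac{((q-1)\chi)^{|\kappa|}}{|\kappa|!}\,\Sigma(G_\kappa)
\qquad\text{for all $\kappa\in\Sig_d$ with $\kappa_d\ge 0$.}
\end{equation}
\end{definition}

This is the variable $\cL_{d,q^{-1},\chi}$ of \cite{VP23,VP24,NVP}. Its existence and uniqueness are explained in Section \ref{sec:prooflinear}.

\begin{definition}\label{def:w}
An $F$-valued random variable $\xi$ is \emph{admissible} if $\P(\xi=0)>0$ and its support generates the additive group of $F$. Let $\xi_1,\xi_2,\dots$ be iid copies of $\xi$. Independently, let $g_1,g_2,\dots$ be independent, with $g_1$ uniform on $F\setminus\{0\}$ and the others uniform on $F$. Set
\begin{equation}\label{eq:w}
W=\prod_{i\ge2}q\,\P\Big(\sum_{j<i}\xi_jg_j=0\,\Big|\,g\Big),\qquad w(\xi)=\E[W].
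\end{equation}
\end{definition}

We will see that $0<w(\xi)<\infty$. For uniform $\xi$ every factor is $1$, so $w(\xi)=1$.

\begin{theorem}\label{thm:linear}
Let $\xi$ be admissible, and let $A_n$ be strictly upper triangular of size $n$ with iid $\xi$ entries above the diagonal. Let $k_n$ be integers such that $w(\xi)\,n\,q^{-k_n}\to\chi\in(0,\infty)$ along a subsequence. Then along this subsequence, for every $d\ge1$,
\[
\big(\la_i'(A_n)-k_n\big)_{1\le i\le d}\longrightarrow\cL_{d,\chi}\qquad\text{in distribution.}
\]
\end{theorem}

\begin{remark}
The uniform case is the theorem of \cite{VP24}. The case where $d=1$ and $q$ is prime is due to M\'esz\'aros \cite{Mes25}, who discovered that the parameter $\chi$ depends on the law of the entries. The assumption $\P(\xi=0)>0$ is necessary, since otherwise $A_n$ is a single Jordan block.
\end{remark}

\subsection{The symplectic, orthogonal and unitary groups}
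Let $V$ be a nondegenerate symplectic, orthogonal or unitary space over $F$. In the unitary case $q$ is a square and $\sigma$ is the involution of $F$; otherwise $\sigma$ is the identity. In the orthogonal case with $p=2$, the form is a quadratic form with nondegenerate polarization. Write
\[
V=L\oplus V_0\oplus L',
\]
where $L,L'$ are totally singular of dimension $n$ and $V_0$ is anisotropic of dimension $n_0\le2$. We fix $V_0$ and let $n\to\infty$.

Fix a complete flag in $L$. Let $U_n$ be the group of isometries which preserve the flag and act trivially on its successive quotients and on $L^\perp/L$. It is a Sylow $p$-subgroup of $\mathrm{Sp}(V)$, $\Omega(V)$ or $\mathrm U(V)$ respectively.

To describe the limits, extend $\sigma$ to a continuous involution $*$ of $R$, and choose a sign $\eps$, as follows.
\begin{itemize}
\item If $q$ is odd, then $t^*=-t$. Take $\eps=1$ in the symplectic case and $\eps=-1$ otherwise.
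\item If $q$ is even, then $(1+t)^*=(1+t)^{-1}$ and $\eps=1$.
\end{itemize}
On matrices, $*$ denotes the conjugate transpose. Put
\[
\cH_k=\{Z+\eps Z^*:Z\in\Mat_k(R)\},
\]
except in the symplectic case with $q$ even, where $\cH_k=\{B\in\Mat_k(R):B=B^*\}$. We call that case \emph{exceptional}. Each $\cH_k$ is a compact additive group. Its constant matrices form a group $\cH_k(F)$, which is also its reduction modulo $t$. In the three cases, $\cH_k(F)$ consists of the symmetric, alternating or (skew-)Hermitian matrices, and has order $q^{k(k+1)/2}$, $q^{k(k-1)/2}$ or $q^{k^2/2}$. Define weights
\begin{equation}\label{eq:pi}
\pi(c)=\frac1{|\cH_c(F)|\prod_{i=1}^c(1-q^{-i})},\qquad c=0,1,2,\dots
\end{equation}

\begin{definition}\label{def:LV}
The $\Sig_d$-valued random variable $\cL^V_{d,\chi}$ is sampled in three steps.
\begin{enumerate}
\item Sample $\mu$ from $\cL_{d,\chi}$ and put $m=\mu_1-\mu_d$. Let $\Lambda_0$ be the $m\times m$ diagonal matrix with $\mu_i-\mu_{i+1}$ entries $t^i$ for each $1\le i<d$.
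\item Sample $c$ with probability proportional to $\pi(c)$. In the orthogonal case, restrict to $c\equiv\mu_d\pmod2$.
\item Take $(B_{ij})_{i,j=1,2}$ Haar distributed in $\cH_{m+c}$, conditioned on the $c\times c$ block $B_{22}$ vanishing modulo $t$, and form
\begin{equation}\label{eq:limitH}
\mathbf H=\begin{pmatrix}0&\eps\Lambda_0^*&0\\ \Lambda_0&B_{11}&B_{12}\\0&B_{21}&B_{22}\end{pmatrix}.
\end{equation}
\end{enumerate}
Then $\cL^V_{d,\chi}=(\mu_d+\col_i(\cok\mathbf H))_{1\le i\le d}$.
\end{definition}

The law depends on $V$ only through $q$ and the type of the form.

\begin{theorem}\label{thm:columns}
Let $u_n$ be uniform in $U_n$. Let $k_n$ be integers such that $nq^{-k_n}\to\chi\in(0,\infty)$ along a subsequence. In the orthogonal case, choose them so that $k_n\equiv n_0\pmod 2$. Then along this subsequence, for every $d\ge1$,
\[
\big(\la_i'(u_n)-k_n\big)_{1\le i\le d}\longrightarrow\cL^V_{d,\chi}\qquad\text{in distribution.}
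\]
\end{theorem}

\begin{remark}\label{rmk:big}
For $d=1$ the limit is $\cL_{1,\chi}+c$, and the two summands are independent in the symplectic and unitary cases. In the symplectic case, Euler's identity gives $\sum_c\pi(c)q^{jc}=\prod_{i\ge1}(1+q^{j-i})$. Hence
\[
\E\big[q^{j\cL^V_{1,\chi}}\big]=\frac{\chi^j}{j!}\prod_{i=1}^j(q^i-1)(1+q^{i-1})=q^{(1+o(1))j^2}.
\]
The moments \eqref{eq:Lmom} are only $q^{(1/2+o(1))j^2}$. So this law is not in the family $\cL_{1,\chi}$, and it violates the growth hypothesis of the moment theorem in \cite{NVP}.
\end{remark}

At the other end of the diagram, the blocks are twice those of the linear case, up to bounded errors.

\begin{theorem}\label{thm:rows}
Let $u_n$ be uniform in $U_n$ and put $p_i=(1-q^{-1})q^{1-i}$. For each fixed $i$, the sequence $\la_i(u_n)-2\la_i(u_n|_L)$ is tight. Consequently, for every $r\ge1$,
\[
\left(\frac{\la_i(u_n)-2p_in}{2\sqrt n}\right)_{1\le i\le r}
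\]
converges in distribution to a centered Gaussian vector with covariances $p_i\delta_{ij}-p_ip_j$.
\end{theorem}

For universality we take $q$ odd and pass to the Lie algebra. In a basis adapted to the flag, the Gram matrix of $V$ and a general element of the Lie algebra of $U_n$ are
\begin{equation}\label{eq:lie}
J=\begin{pmatrix}0&0&I\\0&J_0&0\\-\eps I&0&0\end{pmatrix},\qquad
X=\begin{pmatrix}A&C&B\\0&0&-J_0^{-1}C^*\\0&0&-A^*\end{pmatrix}.
\end{equation}
Here $A$ is strictly upper triangular, $C$ is any $n\times n_0$ matrix, and $B\in\cH_n(F)$. The Cayley transform $X\mapsto(1+X)(1-X)^{-1}$ is a bijection onto $U_n$ which preserves Jordan types.

\begin{theorem}\label{thm:iid}
Let $q$ be odd and $\xi$ admissible. Let $X_n$ be as in \eqref{eq:lie}, where the entries of $C$ and the entries of $A$ and $B$ above the diagonal are iid copies of $\xi$. The diagonal of $B$ may have any law independent of these entries. Let $k_n$ be integers such that $w(\xi)\,n\,q^{-k_n}\to\chi\in(0,\infty)$ along a subsequence, with $k_n\equiv n_0\pmod2$ in the orthogonal case. Then along this subsequence, for every $d\ge1$,
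\[
\big(\la_i'(X_n)-k_n\big)_{1\le i\le d}\longrightarrow\cL^V_{d,\chi}\qquad\text{in distribution.}
\]
\end{theorem}

\subsection{Methods}
The module defined by $A_n$ has about $\log_qn$ generators, and its expected number of homomorphisms to a fixed module $G$ grows like $n^{\dim G}$. The idea we take from \cite{NVP} is to divide out this growth. Since the column lengths are integers, the rescaled moments determine their fluctuations. As in \cite{NVP,Mes24,Mes25}, we sort homomorphisms by a chain of subobjects of $G$, and we estimate probabilities by Fourier analysis in the style of Wood \cite{Wood}. Here the chains consist of $R$-submodules. The main estimate (Lemma \ref{lem:UI}) is a uniform bound for a moment of order slightly above one of the weight of a homomorphism.

By Remark \ref{rmk:big}, the moment theorem cannot be applied to $V$ itself. We apply it to the submodule $L$, and view $V$ as a random extension built from $L$, $V_0$ and the dual of $L$. Passing between a module with a pairing and an isotropic submodule is also the basis of \cite{CO,SVP}. We present the extension by a Hermitian matrix over $R$, which in the uniform case can be taken Haar distributed. For iid entries, the extension is not uniform on a quotient with $O(\log\log n)$ generators. We show that the remaining generators, of which there are about $\log_qn$, erase this defect.

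\subsection{What is not covered?} We do not treat nonuniform entries for the symplectic, orthogonal and unitary types in characteristic two, and Theorem \ref{thm:rows} concerns only the uniform measure. For $d\ge2$ our description of $\cL^V_{d,\chi}$ is a sampling rule. It would be interesting to have closed formulas like those of \cite{VP23}.

\subsection{Outline} Section \ref{sec:count} computes the rescaled moments and proves Theorem \ref{thm:linear}. Section \ref{sec:herm} collects facts on random Hermitian matrices over $R$. Theorems \ref{thm:columns} and \ref{thm:rows} are proved in Section \ref{sec:uniform}, and Theorem \ref{thm:iid} in Section \ref{sec:iid}.

\section{Counting surjections}\label{sec:count}

Fix an admissible $\xi$ and a nontrivial additive character $\psi$ of $F$ which factors through the trace to $\F_p$. By admissibility there is $\alpha\in(0,1)$ with
\begin{equation}\label{eq:alpha}
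\P(\xi=a)\le1-\alpha\quad(a\in F),\qquad |\E\,\psi(a\xi)|\le1-\alpha\quad(a\ne0).
\end{equation}
Let $M_n$ be $F^n$ with $t$ acting as $A=A_n$, and let $e_1,\dots,e_n$ be the standard basis. Fix an $R$-module $G$ of finite dimension $\ell\ge1$. Constants in this section depend only on $G$ and $\xi$.

\subsection{Set-up}
A homomorphism $M_n\to G$ is given by the images $f_i$ of the $e_i$, subject to
\begin{equation}\label{eq:hom}
tf_i=\sum_{j<i}A_{ji}f_j,\qquad1\le i\le n .
\end{equation}
The span $H_i$ of $f_1,\dots,f_i$ is then a submodule, and its dimension grows by at most one at each step. A surjection therefore determines a composition series $0=G_0<\dots<G_\ell=G$ and \emph{jump times} $i_1<\dots<i_\ell$, where $i_k$ is the first $i$ with $H_i=G_k$. We call these data its \emph{profile}. Put $i_{\ell+1}=n+1$. The steps $i_k<i<i_{k+1}$ form the $k$th \emph{stage}.

Now fix a profile and take $f_1,\dots,f_n$ random and independent, as follows. For $i<i_1$ let $f_i=0$. Let $f_{i_k}$ be uniform on $G_k\setminus G_{k-1}$, and let $f_i$ be uniform on $G_k$ during the $k$th stage. Since $tG_k\subset G_{k-1}$, we always have $tf_i\in H_{i-1}$. With $\xi_j$ iid copies of $\xi$ independent of $f$, put
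\[
y_i=\sum_{j<i}\xi_jf_j,\qquad \rho_i=|H_{i-1}|\,\P(y_i=tf_i\mid f).
\]
Note that $\rho_i=1$ for $i\le i_1$.

There are $(q-1)|H_{i-1}|$ possible values of $f_i$ at a jump time, and $|H_{i-1}|$ at any other step. The equations \eqref{eq:hom} involve different columns of $A$, so they are independent. Hence for any set $\mathcal E$ of sequences,
\begin{equation}\label{eq:count}
\E\,\#\{\text{surjections in $\mathcal E$ with the given profile}\}=(q-1)^\ell\,\E\Big[\mathbf 1_{f\in\mathcal E}\prod_{i=1}^n\rho_i\Big].
\end{equation}

For a linear functional $\varphi$ on $H_{i-1}$, let $N_i(\varphi)=\#\{j<i:\varphi(f_j)\ne0\}$. Fourier inversion gives $\rho_i=\sum_\varphi\E[\psi(\varphi(y_i-tf_i))\mid f]$. By \eqref{eq:alpha}, for every subspace $\Phi$ of functionals,
\begin{equation}\label{eq:fourier}
\Big|\rho_i-|\Phi|\,\P\big(y_i-tf_i\in\Phi^\perp\mid f\big)\Big|\le\sum_{\varphi\notin\Phi}(1-\alpha)^{N_i(\varphi)} .
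\end{equation}

\subsection{The rescaled moments}

\begin{lemma}\label{lem:UI}
There are $\theta>0$ and $C<\infty$ such that $\E[\prod_i\rho_i^{1+\theta}]\le C$ for all $n$ and all profiles.
\end{lemma}

\begin{proof}
Choose an integer $b\ge1$ with $|G|(1-\alpha)^b\le\alpha/4$, and $\theta\in(0,1]$ with $|G|^\theta(1-\alpha/2)\le1-\alpha/4$. We always have $\rho_i\le|G|$, and there are only $\ell$ jump times. So it is enough to bound the expected product over one stage, conditionally on all earlier $f_j$.

During stage $k$, let $\Phi_i$ be the span of the functionals $\varphi$ on $G_k$ with $N_i(\varphi)<b$. It is determined by $f_1,\dots,f_{i-1}$ and decreases with $i$. Let $\tau$ be the first step of the stage with $\Phi_\tau=0$, or $i_{k+1}$ if there is none.

\emph{Steps $i\ge\tau$.} Taking $\Phi=0$ in \eqref{eq:fourier}, the product of $\rho_i^{1+\theta}$ over these steps is at most
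\[
\exp\Big(2\sum_{\varphi\ne0}S_\varphi\Big),\qquad S_\varphi=\sum_{\tau\le i<i_{k+1}}(1-\alpha)^{N_i(\varphi)} .
\]
Fix $\varphi\ne0$. We have $N_\tau(\varphi)\ge b$, and $N_i(\varphi)$ increases at each step, independently, with probability $1-1/q\ge1/2$. So $S_\varphi$ is stochastically dominated by $\sum_{j\ge b}(1-\alpha)^j\Gamma_j$, where the $\Gamma_j\ge1$ are independent geometric variables of parameter $1/2$. For $0\le z\le1/2$ we have $\E e^{z\Gamma_j}=e^z/(2-e^z)\le e^{Cz}$. Since $2|G|(1-\alpha)^b\le1/2$, the conditional expectation of $\exp(2|G|S_\varphi)$ given the steps before $\tau$ is bounded. There are fewer than $|G|$ nonzero functionals, so H\"older's inequality bounds the conditional expectation of the whole product.

\emph{Steps $i<\tau$.} Call such a step \emph{productive} if $f_i\notin\Phi_i^\perp$. A productive step increases a counter $N_i(\varphi)$ which is below $b$, so there are at most $b|G|$ of them.

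The space $\Phi_i$ contains some $\varphi\ne0$. The vectors $f_j$ with $j<i$ span $G_k$, so $\varphi(f_j)\ne0$ for one of them. By \eqref{eq:alpha}, $\varphi(y_i)$ takes any given value with conditional probability at most $1-\alpha$. Then \eqref{eq:fourier} with $\Phi=\Phi_i$ gives
\[
\rho_i\le(1-\alpha)|\Phi_i|+|G|(1-\alpha)^b\le(1-\alpha/2)|\Phi_i| .
\]
Given the past, the step is unproductive with probability $1/|\Phi_i|$. The conditional expectation of $\rho_i^{1+\theta}$ on that event is thus at most $|G|^\theta(1-\alpha/2)\le1-\alpha/4$. On the complementary event it is at most $|G|^2$.

Finally, sum over the number $v$ of steps of the stage before $\tau$ and over the set of productive steps among them. The expected product over the stage is at most
\[
C\sum_{v\ge0}\ \sum_{j\le \min(v,\,b|G|)}\binom vj|G|^{2j}(1-\alpha/4)^{v-j}<\infty.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:moments}
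We have $0<w(\xi)<\infty$ and
\[
\lim_{n\to\infty}\frac{\E\,\#\Hom(M_n,G)}{n^\ell}=\frac{((q-1)w(\xi))^\ell}{\ell!}\,\Sigma(G).
\]
\end{proposition}

\begin{proof}
By Fourier inversion, the $i$th factor of $W$ differs from $1$ by at most $q(1-\alpha)^{N}$, where $N$ counts the nonzero $g_j$ with $j<i$. The expectation of this bound is at most $q(1-\alpha/2)^{i-1}$, which is summable. Each factor is positive because $\P(\xi=0)>0$. So $W$ converges almost surely and is positive.

We claim that
\begin{equation}\label{eq:gaps}
\E\prod_i\rho_i\longrightarrow w(\xi)^\ell\qquad\text{as }\Delta:=\min_{1\le k\le\ell}(i_{k+1}-i_k)\to\infty .
\end{equation}
Identify $G_k/G_{k-1}$ with $F$. For $i_k\le j<i_{k+1}$, let $g_j$ be the image of $f_j$ in this quotient. Put $\tilde\rho_i=q\,\P(\sum_{i_k\le j<i}\xi_jg_j=0\mid f)$ during stage $k$, and $\tilde\rho_i=1$ at all other steps. Then $\prod_i\tilde\rho_i$ converges in distribution to a product of $\ell$ independent copies of $W$, and $\E\sum_i|\tilde\rho_i-1|$ is bounded.

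In stage $k$, apply \eqref{eq:fourier} with $\Phi$ the annihilator of $G_{k-1}$. Since $tf_i\in G_{k-1}$, the main term is $\tilde\rho_i$. For $k=1$ there is no error term. For $k\ge2$, a functional $\varphi\notin\Phi$ is nonzero on $G_{k-1}$. It is therefore nonzero on each $f_j$ in stages $k-1$ and $k$, independently, with probability at least $1/2$. Hence
\[
\E(1-\alpha)^{N_i(\varphi)}\le(1-\alpha/2)^{\Delta-1+(i-i_k-1)} .
\]
At a jump time $i_{k+1}$ with $1\le k<\ell$, taking $\Phi=0$ similarly gives $\E|\rho_i-1|\le|G|(1-\alpha/2)^{\Delta-1}$. It follows that $\E\sum_i|\rho_i-\tilde\rho_i|\to0$. The inequality
\[
\Big|\prod\rho_i-\prod\tilde\rho_i\Big|\le\Big(\sum|\rho_i-\tilde\rho_i|\Big)\exp\Big(\sum|\tilde\rho_i-1|+\sum|\rho_i-\tilde\rho_i|\Big)
\]
shows that the two products differ by $o(1)$ in probability. By Lemma \ref{lem:UI} the products $\prod\rho_i$ are uniformly integrable. This proves \eqref{eq:gaps}, and also that $w(\xi)<\infty$.

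There are $\Sigma(G)\binom n\ell$ profiles, and all but a fraction $o(1)$ of them have $\Delta\ge\sqrt n$. By \eqref{eq:count}, \eqref{eq:gaps} and Lemma \ref{lem:UI}, the expected number of surjections has the stated asymptotics. The same computation shows that maps onto proper submodules contribute $O(n^{\ell-1})$.
\end{proof}

The next consequence will be used in Section \ref{sec:iid}. Let $R_d=R/t^dR$, and let $\operatorname{top}:R_d\to F$ extract the coefficient of $t^{d-1}$.

\begin{corollary}\label{cor:support}
Fix $d$ and let $K=\lfloor(\log n)^4\rfloor$. With probability tending to $1$, every homomorphism $f:M_n\to R_d$ with $f_i\ne0$ for some $i\le n-K$ satisfies
\[
\#\{j:\operatorname{top}(f_j)\ne0\}\ge K/10 .
\]
\end{corollary}

\begin{proof}
Such a map is a surjection onto one of the $d$ nonzero ideals of $R_d$, with $i_1\le n-K$. There are $O(n^d)$ possible profiles. Fix one. Its stages contain at least $K-d$ steps, and $\operatorname{top}$ is nonzero on every nonzero ideal. So for the random sequence $f$ of the set-up, the conclusion fails with probability at most $e^{-cK}$ for some $c>0$. By \eqref{eq:count}, Lemma \ref{lem:UI} and H\"older's inequality, the expected number of homomorphisms violating it is $O(n^de^{-cK\theta/(1+\theta)})=o(1)$.
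\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}\label{sec:prooflinear}
Let $\overline{\Sig}_d$ be the set of weakly decreasing $d$-tuples in $\Z\cup\{-\infty\}$, with the order topology on each coordinate. We use two known results.

\begin{theorem}[{Nguyen--Van Peski \cite[Theorem 2.1]{NVP}}]\label{thm:NVP}
Let $q>1$ be real. Let $Y^{(n)}$ be $\overline{\Sig}_d$-valued random variables with $\E[q^{\kappa\cdot Y^{(n)}}]\to C_\kappa$ for all $\kappa\in\Sig_d$ with $\kappa_d\ge0$. Suppose that for each fixed $\kappa_2,\dots,\kappa_d$ we have $C_\kappa=O(q^{\kappa_1^2/2-h(\kappa_1)})$ for some function $h$ with $h(x)/x\to\infty$. Then there is a unique law on $\overline{\Sig}_d$ with moments $C_\kappa$, and $Y^{(n)}$ converges to it in distribution.
\end{theorem}

\begin{theorem}[Van Peski \cite{VP24}]\label{thm:VP}
If $\xi$ is uniform on $F$ and $nq^{-k_n}\to\chi\in(0,\infty)$ along a subsequence, then $(\la_i'(A_n)-k_n)_{i\le d}$ converges in distribution along it to a $\Sig_d$-valued random variable.
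\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
We have $\#\Hom(M_n,G_\kappa)=q^{\sum_i\kappa_i\la_i'(A_n)}$. By Proposition \ref{prop:moments}, the moments of $(\la_i'(A_n)-k_n)_{i\le d}$ converge to the right side of \eqref{eq:Lmom}.

A composition series is a complete flag of subspaces, so $\Sigma(G_\kappa)\le q^{|\kappa|(|\kappa|+1)/2}$. For fixed $\kappa_2,\dots,\kappa_d$, the limiting moment is thus at most $q^{\kappa_1^2/2+O(\kappa_1)}/\kappa_1!$, and Theorem \ref{thm:NVP} applies. The limit law depends only on $d$, $q$ and $\chi$. Every $\chi>0$ arises for uniform $\xi$ along some subsequence, so Theorem \ref{thm:VP} shows that the limit is supported on $\Sig_d$. This justifies Definition \ref{def:L} and proves the theorem.
\end{proof}

\section{Supporting lemmas for Hermitian matrices}\label{sec:herm}

A matrix $B$ lies in $\cH_k$ exactly when $B=\eps B^*$ and its diagonal entries lie in $\cH_1$. For any $l\times k$ matrix $Y$ over $R$ we have $Y\cH_kY^*\subset\cH_l$. In particular, a \emph{congruence} $B\mapsto PBP^*$ with $P\in\mathrm{GL}_k(R)$ preserves Haar measure and the isomorphism type of the cokernel. If $B\in\cH_k$ is invertible, then $B^{-1}=\eps B^{-1}B(B^{-1})^*\in\cH_k$. So Schur complements of invertible principal blocks remain in the same family.

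We recall the law of the corank of a uniform element of $\cH_k(F)$; see for example \cite{FG}. Choosing the radical first shows that the corank equals $c$ with probability
\[
\binom kc_q\,q^{-c(k-c)}\,|\cH_c(F)|^{-1}\,\beta_{k-c},
\]
where $\beta_j$ is the probability that a uniform element of $\cH_j(F)$ is invertible. It is classical, in every characteristic, that $\beta_j$ has a positive limit, except that $\beta_j=0$ for alternating matrices of odd size. Hence:
\begin{equation}\label{eq:corank}
\begin{gathered}
\text{as $k\to\infty$, the law of the corank tends to the law proportional to $\pi(c)$,}\\
\text{where in the orthogonal case the parity of $k$ is fixed and $c\equiv k\!\!\pmod 2$.}
\end{gathered}
\end{equation}

\subsection{Erasing a corner}
A \emph{hyperbolic plane} is the matrix $\left(\begin{smallmatrix}0&1\\ \eps&0\end{smallmatrix}\right)$. The following standard fact is a form of Hensel's lemma.

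\begin{lemma}\label{lem:hyp}
Outside the exceptional case, if $B\in\cH_k$ has rank at least $2h+2$ modulo $t$, then $B$ is congruent to the direct sum of $h$ hyperbolic planes and an element of $\cH_{k-2h}$.
\end{lemma}

\begin{proof}
It is enough to split off one plane when the rank is at least $3$. A nondegenerate form of dimension at least $3$ over a finite field has a nonzero isotropic vector. So there are $x,y\in R^k$ with $x^*Bx\in tR$ and $x^*By=1$. Write $x^*Bx=a+\eps a^*$ and $y^*By=b+\eps b^*$. Subtracting its constant term from $a$, we may assume $a\in tR$.

The vector $x'=x-ya$ satisfies $x'^*Bx'=a'+\eps a'^*$ with $a'=a^*ab$, whose valuation is at least twice that of $a$. Rescaling $y$ and iterating, we obtain in the limit $x^*Bx=0$ and $x^*By=1$. With $b$ defined for the final $y$, the vectors $x$ and $y-\eps bx$ span a hyperbolic plane. It splits off because its Gram matrix is invertible.
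\end{proof}

\begin{lemma}\label{lem:corner}
Outside the exceptional case, consider
\[
H=\begin{pmatrix}0&\eps\Gamma^*&0\\ \Gamma&B_{11}&B_{12}\\0&\eps B_{12}^*&B_{22}\end{pmatrix}.
\]
Here $\Gamma$ is deterministic, $B_{11}\in\cH_v$ has an arbitrary law, and $B_{12}\in\Mat_{v\times b}(R)$ and $B_{22}\in\cH_b$ are Haar distributed. The three random blocks are independent. If $b\to\infty$ and $v\le b/4$, then changing the law of $B_{11}$ changes the law of $\cok H$ by $o(1)$ in total variation.
\end{lemma}

\begin{proof}
Condition on $B_{22}$. By \eqref{eq:corank}, with probability $1-o(1)$ Lemma \ref{lem:hyp} splits off $h=\lfloor b/3\rfloor$ hyperbolic planes from $B_{22}$. After this congruence, $B_{12}$ is still Haar distributed. Let $y_i,z_i\in R^v$ be its two columns which belong to the $i$th plane.

Eliminating the planes does not change the cokernel. Its only effect on the remaining entries is to subtract
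\[
Z+\eps Z^*,\qquad Z=\sum_{i=1}^hy_iz_i^*,
\]
from $B_{11}$. The $z_i$ generate $R^v$ with probability at least $1-q^{v-h}=1-o(1)$. Given such $z_i$, the map $(y_i)\mapsto Z$ is a surjective homomorphism onto $\Mat_v(R)$. So $Z+\eps Z^*$ is Haar distributed in $\cH_v$, independently of $B_{11}$ and of all remaining entries. On this event the law of the cokernel does not depend on that of $B_{11}$.
\end{proof}

\subsection{The cokernel of an extension}
Fix $T\in\cH_{n_0}$. For $D\in\Mat_n(R)$, $B\in\cH_n$ and $C\in\Mat_{n\times n_0}(R)$, put
\begin{equation}\label{eq:H}
H(D,B,C)=\begin{pmatrix}0&0&\eps D^*\\0&T&\eps C^*\\D&C&B\end{pmatrix}.
\end{equation}
Column operations by the first block column, together with the corresponding row operations, show that the cokernel is unchanged by
\begin{equation}\label{eq:move1}
(B,C)\mapsto(B+DY+\eps Y^*D^*,\ C+DY')
\end{equation}
for any matrices $Y,Y'$ over $R$. For $P,Q\in\mathrm{GL}_n(R)$, congruence by $\diag(Q^*,I,P)$ shows that it is also unchanged by
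\begin{equation}\label{eq:move2}
(D,B,C)\mapsto(PDQ,\ PBP^*,\ PC).
\end{equation}

\begin{proposition}\label{prop:ext}
Fix $d$. For each $n$ let $\Lambda=\diag(t^{\la_1},\dots,t^{\la_n})$ be deterministic, and put $\mu_i=\#\{a:\la_a\ge i\}$. Suppose that $\mu_d\to\infty$ and that the differences $\mu_i-\mu_{i+1}$, $1\le i<d$, are fixed. In the orthogonal case, suppose also that the parity of $\mu_d$ is fixed.

Let $B,C$ be random. Suppose there is a set $\mathcal I\subset\{a:\la_a\ge d\}$ with $|\mathcal I|=(1-o(1))\mu_d$ such that the rows of $B$ and $C$ indexed by $\mathcal I$ are jointly Haar distributed and independent of $(B_{ab})_{a,b\notin\mathcal I}$ and the other rows of $C$. In the exceptional case, assume that $B$ is Haar distributed. Then
\[
\big(\col_i(\cok H(\Lambda,B,C))-\mu_d\big)_{i\le d}\longrightarrow\big(\col_i(\cok\mathbf H)\big)_{i\le d}
\]
in distribution. Here $\mathbf H$ is the matrix \eqref{eq:limitH}, and $c$ has law proportional to $\pi$, restricted to $c\equiv\mu_d+n_0\pmod2$ in the orthogonal case.
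\end{proposition}

\begin{proof}
The numbers $\col_1,\dots,\col_d$ depend only on the matrix modulo $t^d$, so we may replace $t^{\la_a}$ by $0$ when $\la_a\ge d$. Each index $a$ occurs once in the first block and once in the third block of \eqref{eq:H}.

If $\la_a=0$, then the row and column of $a$ in the first block each have a single nonzero entry, which is a unit. We may therefore delete both copies of $a$ without changing the cokernel. If $\la_a\ge d$, then that row and column vanish. Deleting them removes a free summand $R$, and there are $\mu_d$ such summands.

What remains has the shape in Lemma \ref{lem:corner}. The block $B_{22}$ is indexed by $\mathcal I$. The block $B_{11}$ is indexed by the $n_0$ middle indices and by the indices $a\notin\mathcal I$ of the third block with $\la_a\ge1$. Its size is $o(\mu_d)$, and $\Gamma$ is $\Lambda_0$ padded with zero rows. By the lemma, we may take $B_{11}$ to be Haar distributed, at a cost $o(1)$. In the exceptional case $n_0=0$, and $B_{11}$ is Haar distributed already.

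We now have a Haar element of $\cH_{m+\mu_d+n_0}$, where $m=\mu_1-\mu_d$, bordered by $\Lambda_0$ along its first $m$ indices. Condition on the reduction modulo $t$ of the block on the last $\mu_d+n_0$ indices, and let $c$ be its corank. By \eqref{eq:corank}, the law of $c$ has the required limit. A constant congruence on those indices makes this reduction the direct sum of an invertible matrix and a $c\times c$ zero matrix.

Eliminate the invertible part. This leaves the border unchanged. It subtracts from the remaining block an element of $\cH_{m+c}$ which depends only on the eliminated rows, and whose last $c\times c$ corner vanishes modulo $t$. By translation invariance, the remaining block is Haar distributed subject to that corner vanishing modulo $t$. This is the matrix \eqref{eq:limitH}.
\end{proof}

\section{Proofs of Theorems \ref{thm:columns} and \ref{thm:rows}}\label{sec:uniform}

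We first bring the module $V$ into the form \eqref{eq:H}. When $q$ is odd, direct multiplication in \eqref{eq:lie} gives
\begin{equation}\label{eq:oddpres}
\eps J(t-X)=H(A-t,B,C),\qquad T=\eps tJ_0 .
\end{equation}
The cokernel of this matrix over $R$ is $V$, with $t$ acting as $X$. The next lemma extends this presentation to all characteristics.

\begin{lemma}\label{lem:pres}
There is a fixed $T\in\cH_{n_0}$ with $\det T\ne0$ such that the following holds. Let $u$ be uniform in $U_n$, and make $V$ an $R$-module through $u-1$. Put $\la_a=\la_a(u|_L)$ and $\Lambda=\diag(t^{\la_1},\dots,t^{\la_n})$. Conditionally on $u|_L$, the module $V$ has the law of $\cok H(\Lambda,B,C)$, where $B\in\cH_n$ and $C\in\Mat_{n\times n_0}(R)$ are independent and Haar distributed.
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that $V\cong\cok H(D,B,C)$, where $D$ is determined by $u|_L$ and satisfies
\begin{equation}\label{eq:D}
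\cok D\cong L,\qquad R^n=F^n\oplus DR^n,
\end{equation}
while $B\in\cH_n(F)$ and $C\in\Mat_{n\times n_0}(F)$ are uniform and independent of each other and of $u|_L$. For odd $q$ this is \eqref{eq:oddpres} with $D=A-t$, combined with the Cayley transform.

Let $q$ be even and put $x=1+t$. The form on $V$ is obtained from a sesquilinear form $v_1^*v_3+v_2^*\Theta v_2$, with $J_0=\Theta+\Theta^*$ invertible. The isometries are the maps preserving the matrix of this sesquilinear form modulo $\cH_{\dim V}(F)$. Writing out this condition shows that the elements of $U_n$ are, uniquely,
\[
u=\begin{pmatrix}A&0&0\\0&I&0\\0&0&(A^*)^{-1}\end{pmatrix}
\begin{pmatrix}I&CJ_0&B+C\Theta^*C^*\\0&I&C^*\\0&0&I\end{pmatrix},
\]
with $A$ upper unitriangular, $B\in\cH_n(F)$, and $C$ arbitrary. Put $D=I+xA^{-1}=A^{-1}((A-I)-t)$, which satisfies \eqref{eq:D}. Multiplying $u-x$ on the left by $\diag(A^{-1},I,x^{-1}I)$ gives
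\[
\begin{pmatrix}D&CJ_0&B+C\Theta^*C^*\\0&tI&C^*\\0&0&D^*\end{pmatrix}.
\]
Let $S=\Theta+x\Theta^*$, which is invertible because it reduces to $J_0$ modulo $t$. Add the second block column, times $J_0^{-1}\Theta^*C^*$, to the third. The third block column then has entries $B$, $J_0^{-1}SC^*$ and $D^*$. Multiply the second block row on the left by $S^{-1}J_0$ and the second block column on the right by $J_0^{-1}$. Reversing the order of the block rows gives $H(D,B,C)$ with $T=tS^{-1}$.

Since $t^*=t/x$, we have $T^{-1}=\Theta/t+(\Theta/t)^*$. Hence $T=TT^{-1}T^*=Z+Z^*$ with $Z=S^{-1}\Theta T^*$, and so $T\in\cH_{n_0}$.

\emph{Step 2.} Apply \eqref{eq:move1} with independent Haar matrices $Y,Y'$. By \eqref{eq:D}, $C+DY'$ is Haar distributed. Also by \eqref{eq:D}, every $Z\in\Mat_n(R)$ equals $Z_0+DY$ with $Z_0$ constant. So the image of the homomorphism
\[
\cH_n(F)\times\Mat_n(R)\to\cH_n,\qquad(B,Y)\mapsto B+DY+\eps Y^*D^*,
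\]
contains all matrices $Z+\eps Z^*$, as well as $\cH_n(F)$. Outside the exceptional case it is therefore surjective.

In the exceptional case, put $s=x+x^{-1}$. It has valuation $2$, so $R=F[[s]]\oplus xF[[s]]$. Thus $\cH_1=F[[s]]$, and the elements $a+a^*$ form $sF[[s]]$. The constant diagonal matrices supply what is missing, and the map is again surjective.

In all cases the new $B$ is Haar distributed. Finally, use \eqref{eq:move2} to replace $D$ by its Smith normal form $\Lambda$. This preserves the Haar law of $(B,C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:columns}]
The restriction $u_n|_L$ is a uniform unitriangular matrix. Put $\mu_i=\la_i'(u_n|_L)$. By Theorem \ref{thm:linear} for uniform entries, $(\mu_i-k_n)_{i\le d}$ converges to $\cL_{d,\chi}$. Condition on $u_n|_L$, on the event that this vector has a given value in $\Sig_d$. By Lemma \ref{lem:pres}, Proposition \ref{prop:ext} applies with $\mathcal I=\{a:\la_a\ge d\}$. In the orthogonal case $\mu_d+n_0\equiv\mu_d-k_n\pmod2$, which is the parity rule of Definition \ref{def:LV}. Summing over the values of the vector proves the theorem.
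\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rows}]
Write $\nu_i=\la_i(u_n)$ and $\la_i=\la_i(u_n|_L)$. Fix $r$ and take $n\ge r$.

The sum $\nu_1+\dots+\nu_r$ is the largest dimension of a submodule of $V$ with at most $r$ generators. Submodules and quotients of such a module also have at most $r$ generators. The filtration $L\subset L^\perp\subset V$ has first and last quotients of type $\la$, and middle quotient of dimension $n_0$. Therefore
\begin{equation}\label{eq:upper}
\nu_1+\dots+\nu_r\le2(\la_1+\dots+\la_r)+n_0 .
\end{equation}

For the lower bound, take $H=H(\Lambda,B,C)$ as in Lemma \ref{lem:pres}. By Smith normal form, $-(\nu_1+\dots+\nu_r)$ is the least valuation of an $r\times r$ minor of $H^{-1}$. Solving the block triangular system shows that the upper left block of $H^{-1}$ is
\[
-\Lambda^{-1}\big(\eps B-CT^{-1}C^*\big)(\Lambda^*)^{-1}.
\]
Let $Z_r$ be the valuation of the leading $r\times r$ minor of $\eps B-CT^{-1}C^*$. Then
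\begin{equation}\label{eq:lower}
\nu_1+\dots+\nu_r\ge2(\la_1+\dots+\la_r)-Z_r .
\end{equation}
The law of $Z_r$ does not depend on $n$ or $\la$. The minor is affine in its last diagonal entry of $B$, with coefficient $\eps$ times the preceding leading minor. The diagonal entries of $B$ are independent and have no atoms, since $\cH_1$ is infinite. By induction on $r$, the minor is almost surely nonzero, so $Z_r<\infty$.

Applying \eqref{eq:upper} and \eqref{eq:lower} with $r=i$ and $r=i-1$ shows that $\nu_i-2\la_i$ is tight. Borodin's theorem \cite{Bor95,Bor99} states that for a uniform unitriangular matrix, $((\la_i-p_in)/\sqrt n)_{i\le r}$ converges to a centered Gaussian vector with covariances $p_i\delta_{ij}-p_ip_j$. The second assertion follows.
\end{proof}

\section{Proof of Theorem \ref{thm:iid}}\label{sec:iid}

In this section $q$ is odd and all matrices are reduced modulo $t^d$. By \eqref{eq:oddpres} we must study the cokernel of $H(D,B,C)$ with $D=A-t$. Let $K=\lfloor(\log n)^4\rfloor$ and $\mu_i=\la_i'(A)$. Let $s$ be the corank of the lower right $K\times K$ corner of $A$.

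By Theorem \ref{thm:linear}, the recentered vector $(\mu_i-k_n)_{i\le d}$ is tight. Proposition \ref{prop:moments} with $G=F$ gives $\E[q^s]=O(K)$. So with probability tending to $1$ we have
\begin{equation}\label{eq:good}
\mu_1\le2\log_qn,\qquad s\le2\log_qK,
\end{equation}
and the conclusion of Corollary \ref{cor:support} holds. We condition on an $A$ with these properties.

Let $\mathcal X$ be the finite group of pairs $(B,C)$ over $R_d$ with $B=\eps B^*$. It has two subgroups of interest:
\begin{itemize}
\item $\cG_0$ consists of the pairs $(DY+\eps Y^*D^*,DY')$;
\item $\cG_1$ consists of the pairs for which the lower right $K\times K$ corner of $B$ and the last $K$ rows of $C$ vanish.
\end{itemize}
By \eqref{eq:move1}, adding an element of $\cG_0$ to $(B,C)$ does not change the cokernel.

\begin{lemma}\label{lem:equi}
Let $\gamma_0$ and $\gamma_1$ be uniform in $\cG_0$ and $\cG_1$, independent of each other and of $(B,C)$. The laws of $(B,C)+\gamma_0$ and $(B,C)+\gamma_0+\gamma_1$ are at total variation distance $o(1)$, uniformly in $A$ as above.
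\end{lemma}

\begin{proof}
The distance is at most $\sum_\omega|\E\,\omega(B,C)|$, where $\omega$ runs over the characters of $\mathcal X$ which are trivial on $\cG_0$ and nontrivial on $\cG_1$. In a basis which puts $D$ in Smith normal form, all but $\mu_1$ diagonal entries of $D$ are units, and $\cG_0$ contains all pairs supported on the corresponding rows and columns. By \eqref{eq:good}, the number of characters in the sum is at most
\[
|\mathcal X/\cG_0|\le q^{d(\mu_1^2+n_0\mu_1)}=\exp(O(\log^2n)).
\]

Put $\Psi=\psi\circ\operatorname{top}$. The pairing $(a,b)\mapsto\Psi(ab)$ on $R_d$ is perfect, and $\Psi(a^*)=\Psi((-1)^{d-1}a)$. Since $2$ is invertible, each character of $\mathcal X$ has the form
\[
\omega(B,C)=\Psi\big(\tr(\beta B)+\tr(\eta C)\big),\qquad\beta=(-1)^{d-1}\eps\beta^*,
\]
with $\beta\in\Mat_n(R_d)$ and $\eta\in\Mat_{n_0\times n}(R_d)$. For such $\beta$ and every $Z$ we have
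\begin{equation}\label{eq:sym}
\Psi\big(\tr\beta(Z+\eps Z^*)\big)=\Psi\big(2\tr\beta Z\big).
\end{equation}
So $\omega$ is trivial on $\cG_0$ exactly when $\beta D=0$ and $\eta D=0$. By \eqref{eq:hom}, this says that every row of $\beta$ and of $\eta$ is a homomorphism $M_n\to R_d$.

If $\omega$ is nontrivial on $\cG_1$, then either $\beta$ has a nonzero entry outside its lower right $K\times K$ corner, or $\eta$ has one outside its last $K$ columns. By the symmetry of $\beta$, in both cases some row of $\beta$ or $\eta$ has a nonzero entry in a column $i\le n-K$. By Corollary \ref{cor:support}, at least $K/10$ entries of that row have nonzero top coefficient.

By \eqref{eq:sym}, for constant matrices $B,C$ the character equals a function of the diagonal of $B$, of modulus one, times
\[
\prod_{i<j}\psi\big(2\operatorname{top}(\beta_{ji})B_{ij}\big)\prod_{i,a}\psi\big(\operatorname{top}(\eta_{ai})C_{ia}\big).
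\]
Also $\operatorname{top}(\beta_{ij})\ne0$ if and only if $\operatorname{top}(\beta_{ji})\ne0$. So at least $K/10-1$ of these independent factors are nontrivial, and \eqref{eq:alpha} gives $|\E\,\omega(B,C)|\le(1-\alpha)^{K/10-1}$. Since $K\gg\log^2n$, the sum over $\omega$ tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iid}]
By Lemma \ref{lem:equi}, we may replace $(B,C)$ by a pair whose law is invariant under translation by $\cG_0+\cG_1$. Let
\[
\mathcal K=DR_d^n+R_de_1+\dots+R_de_{n-K}.
\]
If $v\in\mathcal K$, then $\cG_0+\cG_1$ contains $(vy^*+\eps yv^*,\,vz)$ for every column vector $y$ and every row vector $z$. The quotient $R_d^n/\mathcal K$ is the cokernel of the lower right $K\times K$ corner of $D$, so it is generated by $s$ elements.

Choose $P,Q$ with $PDQ=\Lambda=\diag(t^{\la_a(A)})$, and put $v_a=P^{-1}e_a$. The $v_a$ with $\la_a(A)\ge d$ span a free module of rank $\mu_d$. Its image in $R_d^n/\mathcal K$ has at most $s$ generators. So we can choose a new basis of this free module, all but at most $s$ of whose vectors lie in $\mathcal K$. The identity $PDQ=\Lambda$ is unaffected, because the corresponding rows of $\Lambda$ vanish modulo $t^d$. Let $\mathcal I$ be the set of indices of these basis vectors in $\mathcal K$.

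The entries of $PBP^*$ and $PC$ are the coordinates of $B$ and $C$ in the basis $(v_a)$. By translation invariance, their rows indexed by $\mathcal I$ are jointly uniform and independent of the remaining entries. Lifting the matrices from $R_d$ to $R$, with these rows Haar distributed, does not affect the first $d$ columns of the cokernel.

By Theorem \ref{thm:linear}, $(\mu_i-k_n)_{i\le d}$ converges to $\cL_{d,\chi}$. On the event that this vector has a given value, $\mu_d\sim\log_qn$, while $\mu_d-|\mathcal I|\le s=O(\log\log n)$ by \eqref{eq:good}. By \eqref{eq:move2}, Proposition \ref{prop:ext} gives the conditional limit law of $(\la_i'(X_n)-\mu_d)_{i\le d}$. It agrees with steps (2) and (3) of Definition \ref{def:LV}, including the parity rule, as in the proof of Theorem \ref{thm:columns}. Summing over the values of the vector completes the proof.
\end{proof}

\end{document}
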